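\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\del}{\partial}
\newcommand{\mult}{\mathfrak{m}}
\newcommand{\ovtimes}{\mathbin{\overline{\otimes}}}
\newcommand{\atimes}{\otimes_{\mathrm{alg}}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{Tr}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}

\title{Central elements and proper actions on discrete quantum spaces}
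\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rollier proved that a locally compact quantum group with a proper action on a discrete quantum space is algebraic, and conjectured the converse. We prove the converse for every algebraic quantum group which has a proper homogeneous space whose $C^*$-algebra has nonzero centre. This condition is also necessary. We deduce that the existence of a proper action on a discrete quantum space is preserved by Pontryagin duality. We also show that an algebraic quantum group has a compact open quantum subgroup if and only if its reduced $C^*$-algebra has nonzero centre. For commutative $C^*$-algebras, this is a theorem of Landstad and Van Daele.
\end{abstract}

\section{Introduction} \label{sc: introduction}

The algebraic quantum groups of \cite{VD98,KVD97} form a self-dual class of locally compact quantum groups which contains the compact and the discrete ones. They are defined by a finiteness condition: on a dense $*$-subalgebra, the elements $\Delta(a)(1 \otimes b)$ are finite sums of pure tensors. For a classical group, Landstad and Van Daele \cite{LVD08} showed that this condition holds exactly when there is a compact open subgroup, that is, when the group acts properly on a discrete set.

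Proper actions of quantum groups on discrete quantum spaces are governed by the equivariant Tannaka--Krein duality of Rollier \cite{Rol24,Rol25}. He showed that only algebraic quantum groups have such actions, and proposed that all of them do.

\begin{conjecture}[{\cite[Conjecture 1.1]{Rol25}}] \label{conj}
Every algebraic quantum group acts properly on some discrete quantum space.
\end{conjecture}

The conjecture holds for classical groups and their duals by \cite{LVD08}. It also holds when a group-like projection is given in advance \cite{LVD07}, as it is for compact and discrete quantum groups. The difficulty is to produce something discrete when no projection is given. The classical proof uses arbitrarily small neighbourhoods of the identity, and a quantum group offers no evident replacement for these. Its counit need not even be bounded.

We show that one continuous central function is enough, and that it may live on any proper homogeneous space $X$ in the sense of definition \ref{def: homogeneous space}. We assume neither unimodularity, Kac type nor coamenability.

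\begin{theorem} \label{thm: main}
For a locally compact quantum group $\G$, the following are equivalent.
\begin{enumerate}
\item $\G$ acts properly on a discrete quantum space.
\item $\G$ is algebraic, and has a proper homogeneous space $X$ such that $C_0(X)$ has nonzero centre.
\item The dual $\hG$ acts properly on a discrete quantum space.
\end{enumerate}
\end{theorem}

For $X = \G$ we obtain more. Following \cite{KKS16}, we identify a compact open quantum subgroup of $\G$ with a nonzero central projection $h \in C_r(\G)$ satisfying $\Delta(h)(1 \otimes h) = h \otimes h$.

\begin{theorem} \label{thm: compact open}
An algebraic quantum group $\G$ has a compact open quantum subgroup if and only if $C_r(\G)$ has nonzero centre.
\end{theorem}

\begin{corollary} \label{cor: cases}
An algebraic quantum group $\G$ and its dual both satisfy conjecture \ref{conj} in each of the following cases.
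\begin{enumerate}
\item The left Haar weight of $\G$ is a trace, and $L^\infty(\G)$ is not properly infinite.
\item For some proper homogeneous space $X$ of $\G$, all irreducible representations of $C_0(X)$ are finite dimensional. This applies whenever $X$ is a classical space.
\end{enumerate}
\end{corollary}

We do not settle conjecture \ref{conj} in full. By theorem \ref{thm: main}, what remains is to decide whether every algebraic quantum group has a proper homogeneous space with nonzero centre.

The proof builds the missing neighbourhoods from a central element $x$. We construct a self-adjoint intertwiner of the equivariant bimodule $L^2(X) \otimes L^2(X)$, and show that the left and right actions of $x$ nearly agree close to the top of its spectrum. The corresponding subbimodules serve as small neighbourhoods of the diagonal in $X \times X$. We then attach to the spectral projections of $x$ a monotone family of projections in the crossed product, and show that it takes only finitely many values. A value taken on a whole interval is unmoved by a small enough neighbourhood. This last step adapts the dimension count in \cite[Lemma 1.1]{LVD08}.

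Section \ref{sc: preliminaries} fixes notation, and section \ref{sc: homogeneous} treats proper homogeneous spaces. The small neighbourhoods are constructed in section \ref{sc: isometries}, and the discrete quantum space in section \ref{sc: discrete}. In section \ref{sc: duality} we pass to the dual and prove the three results above.

\section{Preliminaries} \label{sc: preliminaries}

We use the theory of locally compact quantum groups from \cite{KV00,KV03}. Inner products are linear in the first variable, and $\omega_{\xi,\eta} = \langle \,\cdot\, \xi, \eta \rangle$, with $\omega_\xi = \omega_{\xi,\xi}$. We write $\varphi, \psi$ for the left and right Haar weights of $\G$, and $S = R \circ \tau_{-i/2}$ for its antipode. The modular conjugation and modular operator of $\varphi$ on $H = L^2(\G)$ are $J_\varphi$ and $\nabla_\varphi$. The regular representations $W \in L^\infty(\G) \ovtimes L^\infty(\hG)$ and $V \in L^\infty(\hG)' \ovtimes L^\infty(\G)$ are given by
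\[
(\omega \otimes \id)(W^*) \Lambda_\varphi(a) = \Lambda_\varphi((\omega \otimes \id)\Delta(a)), \qquad
(\id \otimes \omega)(V) \Lambda_\psi(a) = \Lambda_\psi((\id \otimes \omega)\Delta(a)).
\]
They satisfy $\Delta(a) = W^*(1 \otimes a)W = V(a \otimes 1)V^*$. The relation $(\widehat{J} \otimes J_\varphi) W (\widehat{J} \otimes J_\varphi) = W^*$ from \cite{KV03} says that
\begin{equation} \label{eq: R and W}
(\omega \circ R \otimes \id)(W^*) = J_\varphi \, [(\omega \otimes \id)(W^*)]^* \, J_\varphi .
\end{equation}

All actions are right actions $\alpha: N \to N \ovtimes L^\infty(\G)$ on nonzero von Neumann algebras. We put $\omega * n = (\id \otimes \omega)\alpha(n)$. An action is ergodic if its fixed point algebra is $\mathbb{C}1$.

\begin{definition}[\cite{Rol25}] \label{def: discrete}
A discrete quantum space $(M,\del)$ consists of an $\ell^\infty$-direct sum $M$ of matrix algebras $M_i$ and a delta-form $\del$. The latter is an nsf weight such that $\mult \mult^* = 1$ for the GNS inner products, where $\mult$ is the multiplication. We write $1_i$ for the unit of $M_i$, and $M_0$ for the algebraic direct sum of the $M_i$. A $\del$-preserving action $\alpha$ is proper if, for all $m,n \in M_0$, the element $u_{m,n} = (\del(m^* \,\cdot\,) \otimes \id)\alpha(n)$ belongs to $C_r(\G)$ and to the domain of $\varphi$.
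\end{definition}

Until the end of section \ref{sc: discrete}, $\G$ is algebraic, with multiplier Hopf $*$-algebra $A = \mathcal{O}(\G)$. We put $H_0 = \Lambda_\varphi(A) = \Lambda_\psi(A)$ and
\[
\hA = \{ \varphi(\,\cdot\, a) \mid a \in A \} = \{ \varphi(a \,\cdot\,) \mid a \in A \} = \{ \psi(a \,\cdot\,) \mid a \in A\} \subset L^\infty(\G)_* .
\]
We also write $\lambda(\omega) = (\omega \otimes \id)W$ and $\rho(\omega) = (\id \otimes \omega)V$. The following facts are standard, see \cite{VD98,KVD97,DCVD10}.
\begin{itemize}
\item[(A1)] $A$ has local units and is norm dense in $C_r(\G)$, and $\hA$ is norm dense in $L^\infty(\G)_*$. The dual $\hG$ is algebraic, with $\mathcal{O}(\hG) = \lambda(\hA)$. The space $H_0$ is invariant under $J_\varphi$, under all powers of $\nabla_\varphi$, and under the $*$-algebras $A$, $\lambda(\hA)$ and $\rho(\hA)$.
\item[(A2)] $\hA$ is spanned by functionals $\omega$ with $\omega \circ \tau_t = r^{it} \omega$ for some $r > 0$.
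\item[(A3)] Let $a \in A$, $\omega \in \hA$ and $\eta \in H_0$. The operators $\lambda(\omega)a$ and $\rho(\omega)a$ have finite dimensional range contained in $H_0$. The space $a\lambda(\hA)\eta$ is finite dimensional. The normal map $u \mapsto [(\id \otimes \omega)\Delta(u)]a$ on $L^\infty(\G)$ has finite dimensional range contained in $A$.
\end{itemize}
Here (A3) follows from the formula $(\id \otimes \varphi)((1 \otimes b)\Delta(u)) = S((\id \otimes \varphi)(\Delta(b)(1 \otimes u)))$ and its analogue for $\psi$.

Given an action on $N$, we call $n \in N$ polynomial if $\alpha(n)(1 \otimes a)$ and $(1 \otimes a)\alpha(n)$ lie in $N \atimes A$ for all $a \in A$. The first legs of these tensors then lie in $\hA * n$. The polynomial elements form a $*$-algebra, which contains $\hA * N$ by (A3). For polynomial $n$, the usual antipode formula gives
\begin{equation} \label{eq: Galois}
n \otimes a = \sum_l \alpha(n_l)(1 \otimes S(a_l)), \quad \text{where } (1 \otimes S^{-1}(a))\alpha(n) = \sum_l n_l \otimes a_l \text{ and } n_l \in \hA * n .
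\end{equation}
Applying $\id \otimes \varphi$, we see that $n = \omega * n$ for some $\omega \in \hA$.

Finally, let $\nu$ be an nsf weight on a von Neumann algebra $P$, and let $Z \in P \ovtimes Q$ be such that $(\nu \otimes \id)(Z^*Z)$ is bounded. We write $(\Lambda_\nu \otimes \id)(Z)$ for the bounded column over $Q$ whose slice by $\omega \in Q_*$ is $\Lambda_\nu((\id \otimes \omega)Z)$. It depends left $P \ovtimes Q$-linearly on $Z$, and its squared absolute value is $(\nu \otimes \id)(Z^*Z)$.

\section{Properties of proper homogeneous spaces} \label{sc: homogeneous}

\begin{definition} \label{def: homogeneous space}
A proper homogeneous space $X = (N,\alpha,B)$ of $\G$ consists of an ergodic action $\alpha$ on a von Neumann algebra $N$, and a $\sigma$-weakly dense $*$-subalgebra $B \subset N$ such that
\[
\alpha(B)(1 \otimes A) \subset B \atimes A \qquad \text{and} \qquad \alpha(B)(B \otimes 1) \subset B \atimes A .
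\]
We denote the norm closure of $B$ by $C_0(X)$.
\end{definition}

The first condition says that the action is algebraic, and implies $\hA * B \subset B$. The second expresses that the group elements moving one compact set into another form a compact set. The quantum group itself is an example, as $(L^\infty(\G),\Delta,A)$.

For any ergodic action, $(\id \otimes \varphi) \circ \alpha$ is a normal faithful operator valued weight onto the fixed points \cite[Proposition 1.3]{Vae01}. Hence there is a normal faithful weight $\theta$ with
\[
(\id \otimes \varphi)\alpha(n) = \theta(n)1 \qquad \text{for all } n \in N^+ .
\]

\begin{lemma} \label{lem: annihilator}
Let $\alpha$ be an ergodic action on $N$, and let $I \subset N$ be a nonzero subspace with $\hA * I \subset I$. If $n' \in N$ satisfies $In' = 0$ or $n'I = 0$, then $n' = 0$.
\end{lemma}
\begin{proof}
After taking adjoints if needed, we have $In' = 0$. Take $0 \neq n \in I$. Then $\alpha(n)(n' \otimes 1) = 0$, so $\theta(n^*n) \, n'^* n' = 0$, while $\theta(n^*n) > 0$.
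\end{proof}

We now fix a proper homogeneous space $X = (N,\alpha,B)$.

\begin{lemma} \label{lem: units and weight}
The algebra $B$ has local units. Moreover, there is an nsf weight $\del$ on $N$ such that $\del(b^*b) < \infty$ for $b \in B$, and such that for every von Neumann algebra $Q$ and every positive $Z \in N \ovtimes Q$,
\begin{equation} \label{eq: invariance}
(\del \otimes \id \otimes \id)(\alpha \otimes \id)(Z) = 1 \otimes (\del \otimes \id)(Z).
\end{equation}
\end{lemma}
\begin{proof}
Take a nonzero positive $y \in B$. For $b \in B$ we have $(b^* \otimes 1)\alpha(y)(b \otimes 1) \in B \atimes A$, so $0 < \theta(y) < \infty$. Given finitely many $b \in B$, choose $a \in A$ with $\alpha(y)(b \otimes a) = \alpha(y)(b \otimes 1)$ for all of them. Then $f = \theta(y)^{-1} \varphi(\,\cdot\, a) * y$ lies in $B$ and satisfies $fb = b$. Right local units are obtained by taking adjoints.

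Choose a nonzero $\omega_0 = \omega(b_0^* \,\cdot\, b_0)$ with $\omega \in N_*^+$ and $b_0 \in B$, and put $\del(n) = \psi((\omega_0 \otimes \id)\alpha(n))$. This weight is normal. It is finite on each $b^*b$, hence semifinite. It is faithful because $\varphi((\omega_0 \otimes \id)\alpha(n)) = \omega_0(1)\theta(n)$. Formula \eqref{eq: invariance} follows from the same formula for $\psi$ and $\Delta$, which is the right-handed version of \cite[Proposition 3.1]{KV03}.
\end{proof}

It follows that the left ideal $NB$ consists of those $n$ with $n = nf$ for some $f \in B$. It satisfies $\hA * NB \subset NB$. Indeed, any $\omega \in \hA$ equals $\omega(\,\cdot\, a)$ for some $a \in A$, and if $\alpha(f)(1 \otimes a) = \sum_l b_l \otimes a_l$, then $\omega * (nf) = \sum_l (\omega(\,\cdot\, a_l) * n) b_l$.

Fix any weight $\del$ as in lemma \ref{lem: units and weight}. Let $\cH$, $\Lambda$, $J$ and $\nabla$ be its GNS space, GNS map, modular conjugation and modular operator. For $Y \in B(\cH)$ we put $j(Y) = JY^*J$. By invariance of $\del$, there is an isometry $U \in B(\cH) \ovtimes L^\infty(\G)$ whose slices $U(\omega) = (\id \otimes \omega)U$ are given by
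\[
U(\omega)\Lambda(n) = \Lambda(\omega * n).
\]
It satisfies $(\id \otimes \Delta)U = U_{12}U_{13}$ and $U(n \otimes 1) = \alpha(n)U$. Every isometric corepresentation is unitary \cite[Corollary 4.16]{BDS13}, so $U$ is unitary. In particular, $U(\hA)$ is a nondegenerate $*$-algebra, with $U(\omega)^* = U(\overline{\omega} \circ S)$.

The next identity is familiar from the unitary implementation of \cite{Vae01}. We prove it directly for our $U$.

\begin{lemma} \label{lem: J and U}
We have $(j \otimes R)(U) = U$. Consequently, $U^*(j(n) \otimes 1)U = (j \otimes R)\alpha(n)$ for all $n \in N$.
\end{lemma}
\begin{proof}
Put $T = J\nabla^{1/2}$. Since $(\omega * n)^* = \overline{\omega} * n^*$, we have $U(\overline{\omega})T \subset TU(\omega)$ for all $\omega$. Take $\omega$ and $r$ as in (A2), and put $a = U(\omega)$ and $b = U(\overline{\omega})$. Then $a^* = r^{-1/2}U(\overline{\omega} \circ R)$ and $b^* = r^{1/2}U(\omega \circ R)$. Therefore
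\[
bT \subset Ta \qquad \text{and} \qquad b^*T \subset rTa^* .
\]
The second inclusion gives $raT^* \subset T^*b$, so $ra\nabla \subset \nabla a$, and hence $r^{1/2}a\nabla^{1/2} \subset \nabla^{1/2}a$. The first inclusion now yields $b = r^{1/2}JaJ$. Thus $j(U(\omega)) = U(\omega \circ R)$, which proves the first claim. For the second, apply the anti-automorphism $j \otimes R$ to $\alpha(n) = U(n \otimes 1)U^*$.
\end{proof}

\section{Equivariant isometries of small propagation} \label{sc: isometries}

Fix for the moment a nonzero self-adjoint $y \in B$. As $\theta(y^2) < \infty$, the elements $a_\omega = (\omega \otimes \id)\alpha(y)$, for $\omega \in N_*$, are square integrable for $\varphi$. Their adjoints are $a_\omega^* = a_{\overline{\omega}}$. So we may define a linear map
\[
\Gamma: N_* \to H: \omega \mapsto \nabla_\varphi^{1/4} \Lambda_\varphi(a_\omega).
\]

\begin{lemma} \label{lem: k}
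There is a self-adjoint $k \in N' \ovtimes N$ with the following properties.
\begin{enumerate}
\item $\langle k(J\xi \otimes \eta), J\xi' \otimes \eta' \rangle = \langle \Gamma(\omega_{\eta,\eta'}), \Gamma(\omega_{\xi,\xi'}) \rangle$ for all $\xi,\xi',\eta,\eta' \in \cH$.
\item $U_{13}^* k_{12} U_{13} = U_{23} k_{12} U_{23}^*$.
\item $k(1 \otimes b) \in j(B) \atimes B$ for all $b \in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an orthonormal basis $(v_i)$ of $H$ with $J_\varphi v_i = v_i$. Let $c_i \in N$ be the entries of the column $(\id \otimes \Lambda_\varphi)\alpha(y)$. Thus $\omega(c_i) = \langle \Lambda_\varphi(a_\omega), v_i \rangle$ and $\sum_i c_i^*c_i = \theta(y^2)1$. Then $k = \sum_i j(c_i) \otimes c_i$ is the product of a bounded row and a bounded column. Its slices are
\begin{equation} \label{eq: slices of k}
(\omega \circ j \otimes \omega')(k) = \sum_i \omega(c_i)\omega'(c_i) = \langle \Lambda_\varphi(a_{\omega'}), J_\varphi \Lambda_\varphi(a_\omega) \rangle = \langle \Gamma(\omega'), \Gamma(\overline{\omega}) \rangle .
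\end{equation}
This gives the first property. The expression is symmetric in $\omega$ and $\omega'$, so it is real when both are self-adjoint. Hence $k = k^*$.

Slice both sides of the second property by $\omega \circ j \otimes \omega' \otimes \chi$. By lemma \ref{lem: J and U} and \eqref{eq: slices of k}, the results are
\[
\langle \Lambda_\varphi(a_{\omega'}), J_\varphi (\chi \circ R \otimes \id)(W^*) \Lambda_\varphi(a_\omega) \rangle
\quad \text{and} \quad
\langle (\chi \otimes \id)(W^*) \Lambda_\varphi(a_{\omega'}), J_\varphi \Lambda_\varphi(a_\omega) \rangle .
\]
These agree by \eqref{eq: R and W}.

For the third property, write $\alpha(y)(b \otimes 1) = \sum_l b_l \otimes a_l$ and $J_\varphi \Lambda_\varphi(a_l) = \Lambda_\varphi(a_l')$ with $a_l' \in A$. By \eqref{eq: slices of k}, we get $k(1 \otimes b) = \sum_l j(n_l) \otimes b_l$, where $n_l = \varphi(a_l'^* \,\cdot\,) * y \in B$.
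\end{proof}

Let $\kappa$ be the maximum of the spectrum of $k$. It is strictly positive, because $\Gamma(\omega_\xi) \neq 0$ for some $\xi$. The next lemma is the main estimate. It comes from keeping the error term in the Cauchy--Schwarz argument which shows that the norm of $\sum_i a_i \otimes \overline{a_i}$ can be computed on positive Hilbert--Schmidt operators, see \cite{Pis97}.

\begin{lemma} \label{lem: estimate}
There is a constant $C$ such that every unit vector $\zeta \in \cH \otimes \cH$ satisfies
\[
|\langle (j(y) \otimes 1 - 1 \otimes y)\zeta, \zeta \rangle|^2 \leq C \, (\kappa - \langle k\zeta, \zeta \rangle).
\]
\end{lemma}
\begin{proof}
By continuity, we may assume that $\zeta = \sum_m s_m J\xi_m \otimes \eta_m$ is a finite sum, with $(\xi_m)$ and $(\eta_m)$ orthonormal, $s_m > 0$ and $\sum_m s_m^2 = 1$. Consider the unit vectors
\[
\zeta_1 = \sum_m s_m J\xi_m \otimes \xi_m \qquad \text{and} \qquad \zeta_2 = \sum_m s_m J\eta_m \otimes \eta_m .
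\]
The first property in lemma \ref{lem: k} gives
\[
\sum_{l,m} s_l s_m \norm{\Gamma(\omega_{\xi_l,\xi_m} - \omega_{\eta_l,\eta_m})}^2
= \langle k\zeta_1,\zeta_1 \rangle + \langle k\zeta_2,\zeta_2 \rangle - 2\langle k\zeta,\zeta \rangle
\leq 2(\kappa - \langle k\zeta,\zeta \rangle).
\]
Put $\omega = \sum_m s_m^2 (\omega_{\xi_m} - \omega_{\eta_m})$. Keeping only the terms with $l = m$ and using convexity, we obtain $\norm{\Gamma(\omega)}^2 \leq 2(\kappa - \langle k\zeta,\zeta \rangle)$.

Since $y$ is polynomial, there is an $a \in A$, independent of $\zeta$, with $y = \varphi(a^* \,\cdot\,) * y$. Then
\[
\langle (j(y) \otimes 1 - 1 \otimes y)\zeta, \zeta \rangle = \omega(y) = \varphi(a^* a_\omega) = \langle \Gamma(\omega), \nabla_\varphi^{-1/4}\Lambda_\varphi(a) \rangle,
\]
and the lemma follows.
\end{proof}

From here to the end of section \ref{sc: discrete}, we assume that $C_0(X)$ has nonzero centre. We fix a positive central element $x \in C_0(X)$ of norm one. It is central in $N$, and so are its spectral projections $p_t = 1_{(t,\infty)}(x)$.

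\begin{definition} \label{def: propagation}
A bounded operator $L: \cH \to \cH \otimes \cH$ is equivariant if $U_{13}U_{23}(L \otimes 1) = (L \otimes 1)U$. It has propagation at most $\varepsilon$ if for all $t \in \mathbb{R}$,
\[
((1 - p_{t-\varepsilon}) \otimes 1) L p_t = 0 \qquad \text{and} \qquad (p_t \otimes 1) L (1 - p_{t - \varepsilon}) = 0 .
\]
\end{definition}

\begin{proposition} \label{prop: L}
For every $0 < \varepsilon < 1$, there is an equivariant isometry $L \in B(\mathbb{C},\cH) \ovtimes N$ of propagation at most $\varepsilon$ which satisfies the following bounds.
\begin{enumerate}
\item There is a constant $c$ such that $\norm{(n \otimes 1)L} \leq c \norm{\Lambda(n)}$ whenever $\del(n^*n) < \infty$.
\item For every $b \in B$, there is an $\omega_b \in N_*^+$ such that $\norm{(n \otimes 1)Lb}^2 \leq \omega_b(n^*n)$ for all $n \in N$.
\end{enumerate}
\end{proposition}
\begin{proof}
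Choose a self-adjoint $y \in B$ with $\norm{x - y} \leq \varepsilon/4$, and let $k$, $\kappa$ and $C$ be as above. Choose $0 < \delta < \kappa$ with $C\delta \leq \varepsilon^2/4$, and put $e = 1_{[\kappa - \delta,\kappa]}(k) \neq 0$. As $x$ is central and self-adjoint, $j(x) = x$. By lemma \ref{lem: estimate}, every unit vector $\zeta$ in the range of $e$ satisfies
\[
|\langle (x \otimes 1 - 1 \otimes x)\zeta,\zeta \rangle| \leq \varepsilon .
\]
The operator $x \otimes 1 - 1 \otimes x$ commutes with $e \in N' \ovtimes N$. Therefore
\begin{equation} \label{eq: support of e}
e \leq 1_{[-\varepsilon,\varepsilon]}(x \otimes 1 - 1 \otimes x).
\end{equation}

Equip $N'$ with the weight $\del' = \del \circ j$ and the GNS map $\Lambda'(j(n)) = J\Lambda(n^*)$. For square integrable $n \in N$ and $n' \in N'$, we have
\begin{equation} \label{eq: commutant GNS}
n\Lambda'(n') = n'\Lambda(n) \qquad \text{and} \qquad (\Lambda' \otimes \id)(U^*(n' \otimes 1)U) = U^*(\Lambda'(n') \otimes 1).
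\end{equation}
The first identity is standard modular theory. The second follows by slicing, because lemma \ref{lem: J and U} gives $JU(\overline{\omega} \circ R)J = (\id \otimes \omega)(U^*)$.

Consider $(\del' \otimes \id)(k^2)$ in the extended positive part of $N$. It is $\alpha$-invariant by \eqref{eq: invariance}, lemma \ref{lem: J and U} and the second property of $k$. So it is a scalar, and this scalar is finite by the third property of $k$. Write $e = g(k)k$ with $g$ a bounded Borel function. By the same argument, $(\del' \otimes \id)(e)$ is a finite nonzero scalar, say $c^{-2}$. We define the isometry
\[
L = c \, (\Lambda' \otimes \id)(e) = c \, g(k) (\Lambda' \otimes \id)(k).
\]
Apply $\Lambda' \otimes \id \otimes \id$ to $U_{13}^* e_{12} U_{13} = U_{23} e_{12} U_{23}^*$. By \eqref{eq: commutant GNS}, we get $U_{13}^*(L \otimes 1) = U_{23}(L \otimes 1)U^*$, so $L$ is equivariant. We have $L = eL$ and $Lp_t = (1 \otimes p_t)L$, so \eqref{eq: support of e} shows that $L$ has propagation at most $\varepsilon$.

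Again by \eqref{eq: commutant GNS}, we have $(n \otimes 1)L\xi = c \, e(\Lambda(n) \otimes \xi)$, which is the first bound. For the second, the third property of $k$ shows that $(\Lambda' \otimes \id)(k)b$ is a finite sum $\sum_l \xi_l \otimes b_l$ with $\xi_l \in \cH$ and $b_l \in B$. Since $n \otimes 1$ commutes with $g(k)$, a multiple of $\sum_l \omega_{\xi_l}$ can serve as $\omega_b$.
\end{proof}

\section{$\G$ acting on a discrete quantum space} \label{sc: discrete}

Put $p = p_{1/4}$. If $b \in B$ and $\norm{x - b} < 1/4$, then $bp$ is invertible in $Np$. Hence $p \in NB$, and we fix $f \in B$ with $p = pf = f^*p$. We also fix $\rho_0 \in \rho(\hA)$ with $(1 \otimes \rho_0)\alpha(p_{1/2}) \neq 0$, and define
\[
P_t = \text{the range projection of } (1 \otimes \rho_0)\alpha(p_t) \in N \ovtimes B(H).
\]
These projections decrease as $t$ increases. Since $\rho_0 \in L^\infty(\hG)'$, they belong to the von Neumann algebra
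\[
\mathcal{R} = \{ Z \in N \ovtimes B(H) \mid (\alpha \otimes \id)(Z) = W_{23}^* Z_{13} W_{23} \}.
\]
The following lemma is an analogue of Boca's finiteness theorem for ergodic actions of compact quantum groups \cite{Boc95}.

\begin{lemma} \label{lem: finitely many}
The family $(P_t)_{1/4 \leq t \leq 1/2}$ takes only finitely many values.
\end{lemma}
\begin{proof}
The projection $\alpha(p)(p \otimes 1)$ equals $\alpha(p) \cdot \alpha(f)(f^* \otimes 1) \cdot (p \otimes 1)$. So for some $a \in A$ it is unchanged by right multiplication with $1 \otimes a$, and hence by left multiplication with $1 \otimes a^*$. Let $F$ be the range projection of $\rho_0 a^*$. By (A3), its range has a finite orthonormal basis $\eta_1, \ldots, \eta_r \in H_0$. By construction,
\begin{equation} \label{eq: local finiteness}
(p \otimes 1)P_{1/4} \leq 1 \otimes F .
\end{equation}

For $\omega \in B(H)_*^+$, define a weight on $B(H)$ by $\nu_\omega(Y) = \varphi((\id \otimes \omega)(W^*(1 \otimes Y)W))$. For every projection $Q \in \mathcal{R}$ and every normal state $\chi$ on $N$, we have
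\begin{equation} \label{eq: dimension}
\nu_\omega((\chi \otimes \id)Q) = \theta((\id \otimes \omega)Q).
\end{equation}
If $(p \otimes 1)Q = 0$, a state with $\chi(p) = 1$ makes the left hand side vanish for all $\omega$. Since $\theta$ is faithful, this forces $Q = 0$.

Now take $\omega = \sum_m \omega_{\eta_m}$, and denote the number in \eqref{eq: dimension} by $d(Q)$. It is additive in $Q$. For $\xi \in FH$, we have
\[
\nu_\omega(\langle \,\cdot\,, \xi \rangle \xi) = \sum_m \varphi(w_m^* w_m), \qquad \text{where } w_m = (\id \otimes \omega_{\eta_m,\xi})W .
\]
Each $w_m$ lies in $A$ and has counit $\langle \eta_m, \xi \rangle$. So $\nu_\omega$ is finite and faithful on $B(FH)$, and there are constants $c_1, c_2 > 0$ with $c_1 \tr \leq \nu_\omega \leq c_2 \tr$ on $B(FH)$. Taking $\chi(p) = 1$ and using \eqref{eq: local finiteness}, we find $d(P_{1/4}) \leq c_2 r$.

Let $Q \leq P_{1/4}$ be a nonzero projection in $\mathcal{R}$. The range of the projection $(p \otimes 1)Q$ contains a unit vector, which lies in $p\cH \otimes FH$. Its largest Schmidt coefficient is at least $r^{-1/2}$. So there are unit vectors $\xi \in p\cH$ and $\eta \in FH$ with $\langle Q(\xi \otimes \eta), \xi \otimes \eta \rangle \geq 1/r$. Taking $\chi = \omega_\xi$, we get $d(Q) \geq c_1/r$. Hence a strictly decreasing chain of projections in $\mathcal{R}$ below $P_{1/4}$ has at most $c_2r^2/c_1$ steps.
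\end{proof}

\begin{lemma} \label{lem: fixed element}
There are $0 < \varepsilon < 1$ and a nonzero positive $n_0 \in NB$ such that $Ln_0 = (n_0 \otimes 1)L$ for every equivariant $L$ of propagation at most $\varepsilon$.
\end{lemma}
\begin{proof}
By lemma \ref{lem: finitely many}, there is an interval $[t - \varepsilon,t] \subset [1/4,1/2]$ of positive length such that $P_{t - \varepsilon} = P_t$. Call this nonzero projection $P$.

Let $L$ be as in the statement. We conjugate the relations in definition \ref{def: propagation} by $U_{13}U_{23}$ and $U$. This shows that $L \otimes 1$ maps the range of $\alpha(p_t)$ into that of $\alpha(p_{t-\varepsilon})_{13}$, and that $L^* \otimes 1$ maps the range of $\alpha(p_t)_{13}$ into that of $\alpha(p_{t-\varepsilon})$. Both operators commute with $\rho_0$ acting on the last leg. So $L \otimes 1$ maps the range of $P$ into that of $P_{13}$, and $L^* \otimes 1$ maps the range of $P_{13}$ into that of $P$. This means that
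\[
(L \otimes 1)P = P_{13}(L \otimes 1).
\]
Choose $\eta \in H_0$ such that $n_0 = (\id \otimes \omega_\eta)P$ is nonzero. Slicing gives $Ln_0 = (n_0 \otimes 1)L$.

It remains to see that $n_0 \in NB$. A vector $\xi$ lies in the kernel of $n_0$ exactly when $\alpha(p_t)(\xi \otimes \rho_0^*\eta) = 0$. Choose $a \in A$ which fixes $\rho_0^*\eta \in H_0$. Then choose $f' \in B$ with $\alpha(f)(f' \otimes a) = \alpha(f)(1 \otimes a)$. Since $p_t = p_tf$, the kernel of $n_0$ contains $(1 - f')\cH$. Hence $n_0 = n_0f'$.
\end{proof}

\begin{theorem} \label{thm: discrete}
Let $X = (N,\alpha,B)$ be a proper homogeneous space of an algebraic quantum group $\G$, and suppose that $C_0(X)$ has nonzero centre. Then $N$ has an $\alpha$-invariant von Neumann subalgebra $M$ which is a direct sum of matrix algebras, such that $(M,\alpha,M_0)$ is a proper homogeneous space. A multiple of $\del|_M$ is a delta-form, and $\G$ acts properly on the resulting discrete quantum space.
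\end{theorem}
\begin{proof}
Take $\varepsilon$ and $n_0$ from lemma \ref{lem: fixed element}, and then $L$ from proposition \ref{prop: L}. Define
\[
M = \{ n \in N \mid Ln = (n \otimes 1)L \text{ and } Ln^* = (n^* \otimes 1)L \}.
\]
This is a von Neumann subalgebra containing $n_0$. For $n \in M$, equivariance gives $(L \otimes 1)\alpha(n) = \alpha(n)_{13}(L \otimes 1)$, so $M$ is invariant. Since $L$ is an isometry, the first bound in proposition \ref{prop: L} becomes
\begin{equation} \label{eq: norm bound}
\norm{n} \leq c \norm{\Lambda(n)} \qquad \text{for all } n \in M \text{ with } \del(n^*n) < \infty .
\end{equation}

\emph{Step 1: $M$ is a direct sum of type I factors.} Put $\cJ = M \cap NB \cap BN$. This is a $*$-algebra containing $n_0$, with $\cJ M \cJ \subset \cJ$ and $\hA * \cJ \subset \cJ$. For $n \in \cJ$, let $s \in M$ be the join of the left and right supports of $n$. A right local unit in $B$ for $n$ and $n^*$ is also one for $s$. So $s \in \cJ$ and $\del(s) < \infty$. By \eqref{eq: norm bound}, every nonzero projection of $M$ has weight at least $c^{-2}$. Hence $sMs$ is finite dimensional. The projections of $\cJ$ are upward directed, and their supremum is $1$ by lemma \ref{lem: annihilator}. This proves the claim, and shows that $\cJ$ contains every finite dimensional direct summand of $M$.

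\emph{Step 2: one of these factors is finite dimensional.} As $p$ is central in $N$, the map $n \mapsto np$ is a nonzero normal $*$-homomorphism on $M$. Let $M(1-z)$ be its kernel, where $z$ is a central projection of $M$. Every nonzero projection $q \in Mz$ satisfies
\[
1 = \norm{Lqp}^2 = \norm{(q \otimes 1)Lf^*p}^2 \leq \omega_{f^*}(q),
\]
by the second bound in proposition \ref{prop: L}. So $Mz$ is nonzero and finite dimensional.

\emph{Step 3: the finite dimensional factors consist of polynomial elements.} Let $D$ be the $*$-algebra of polynomial elements in $\cJ$. It contains $\hA * \cJ$. For $n \in \cJ$, the vector $\Lambda(n)$ lies in the closure of $U(\hA)\Lambda(n) = \Lambda(\hA * n)$. So $D$ is norm dense in $\cJ$ by \eqref{eq: norm bound}.

Let $M_i$ be one of the finite dimensional factors, and take a self-adjoint $y \in D$ with $\norm{y - 1_i} < 1/2$. By step 1, $y$ has finite spectrum. As $1_i$ is central in $M$, it equals $1_{(1/2,\infty)}(y)$, which is a polynomial in $y$ without constant term. So $1_i \in D$. Then $1_iD$ is a dense subspace of $M_i$, whence $M_i \subset D$.

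\emph{Step 4: all factors are finite dimensional.} For compact quantum groups, this step is contained in \cite{DKSS}. Fix a finite dimensional factor $M_i$, and let $I \subset D$ be the linear span of $\hA * M_i$. Take $y \in M_i$, $n \in D$ and $\omega = \omega(\,\cdot\, a) \in \hA$. By \eqref{eq: Galois},
\[
(\omega * y)n = (\id \otimes \omega)(\alpha(y)(n \otimes a)) = \sum_l \omega(\,\cdot\, S(a_l)) * (yn_l) \in I .
\]
So $ID \subset I$. Next, write $y = b'y$ with $b' \in B$. Since $y$ is polynomial, we get for every $b \in B$ that
\begin{equation} \label{eq: proper}
(b \otimes 1)\alpha(y) = (b \otimes 1)\alpha(b') \cdot \alpha(y) \in N \atimes A .
\end{equation}
Hence $bI$ is finite dimensional. Any $w \in I$ satisfies $w = bw$ for some $b \in B$, so $wD \subset bI$. As $D$ is $\sigma$-weakly dense in $M$, the space $wM$ is finite dimensional. Thus $w$ vanishes in every infinite dimensional factor of $M$. By lemma \ref{lem: annihilator} applied to $I$, there is no such factor.

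We now have $M_0 = D = \cJ$, and so $\alpha(M_0)(1 \otimes A) \subset M_0 \atimes A$. Multiplying \eqref{eq: proper} on the left by an element $m \in M_0$ with $m = mb$, we get $(M_0 \otimes 1)\alpha(M_0) \subset M_0 \atimes A$. So $(M,\alpha,M_0)$ is a proper homogeneous space, and all coefficients $u_{m,n}$ lie in $A$. In particular, they lie in $C_r(\G)$ and in the domain of $\varphi$.

\emph{Step 5: the weight.} The restriction of $\del$ to $M$ is an invariant nsf weight. By \eqref{eq: Galois}, $U$ restricts to a bijection of $\Lambda(M_0) \atimes H_0$. Since $\alpha$ is multiplicative, we have $(\mult \otimes 1)U_{13}U_{23} = U(\mult \otimes 1)$ on algebraic tensor products. Taking adjoints there, we see that $\mult\mult^*$ commutes with $U(\hA)$. On each $M_i$, the operator $\mult\mult^*$ is a strictly positive scalar. Its eigenspaces in $M_0$ are therefore $\hA$-invariant sums of blocks, and by lemma \ref{lem: annihilator} there is only one. After rescaling $\del$, we get $\mult\mult^* = 1$.
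\end{proof}

\section{Duality and compact open quantum subgroups} \label{sc: duality}

Group-like projections of $\G$ and of $\hG$ correspond to each other \cite{LVD07}, and the associated coideals are relative commutants of one another \cite{KS18}. We use a relative commutant with matrix coefficients.

\begin{proposition} \label{prop: dual}
Let $\G$ be algebraic, with a proper homogeneous space $(M,\alpha,M_0)$ where $M$ is a direct sum of matrix algebras. Then $\hG$ has a proper homogeneous space $Y$ such that $C_0(Y)$ has nonzero centre.
\end{proposition}
\begin{proof}
Let $\pi: M \to B(K)$ be the projection onto a block $M_i$, and put $\alpha_\pi = (\pi \otimes \id) \circ \alpha$. Then $\alpha_\pi(M_0) \subset B(K) \atimes A$, and applying the counit to $\alpha_\pi(n)$ returns $\pi(n)$. In particular, the projection $q = \alpha_\pi(1_i)$ is nonzero. Define
\[
\widetilde{N} = \alpha_\pi(M)' \cap (B(K) \otimes L^\infty(\hG)), \qquad \widetilde{B} = \widetilde{N} \cap (B(K) \atimes \lambda(\hA)).
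\]
The coproduct $\widehat{\Delta}$ is implemented by the right regular representation of $\hG$, which lies in $L^\infty(\G)' \ovtimes L^\infty(\hG)$. Hence $\beta = \id \otimes \widehat{\Delta}$ restricts to an action of $\hG$ on $\widetilde{N}$. A fixed point has the form $Z \otimes 1$. Applying the counit shows that $Z$ commutes with $\pi(M)$, so $\beta$ is ergodic. Both conditions of definition \ref{def: homogeneous space} hold for $B(K) \atimes \lambda(\hA)$, and they pass to $\widetilde{B}$ by slicing.

We claim that $\widetilde{B} \neq 0$. Take a nonzero $\zeta \in q(K \atimes H_0)$, and let $E$ be the projection onto the finite dimensional space $\alpha_\pi(M_i)\zeta \subset K \atimes H_0$. It commutes with $\alpha_\pi(M)$. As $V_{23}(\alpha_\pi(n) \otimes 1)V_{23}^* = (\alpha_\pi \otimes \id)\alpha(n)$, the operator $V_{23}^*(E \otimes 1)V_{23}$ commutes with $\alpha_\pi(M) \otimes 1$. Consider
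\[
(\id \otimes \id \otimes \psi)(V_{23}^*(E \otimes 1)V_{23}).
\]
By the definition of $V$, its matrix entries are finite sums of operators $C_a^*C_b$ with $a,b \in A$, where
\[
C_b \Lambda_\psi(u) = \Lambda_\psi((\psi(b^* \,\cdot\,) \otimes \id)\Delta(u)).
\]
These left convolution operators belong to $\lambda(\hA)$. Since $\psi$ is faithful, we have found a nonzero element of $\widetilde{B}$. By lemma \ref{lem: annihilator}, the $\sigma$-weak closure of $\widetilde{B}$ contains $1$. So $\widetilde{B}$ defines a proper homogeneous space $Y$ of $\hG$.

The kernel of $n \mapsto nq$ on $\widetilde{N}$ is a proper $\sigma$-weakly closed ideal. It is $\beta$-invariant, because the unitary implementing $\beta$ commutes with $q \otimes 1$. By lemma \ref{lem: annihilator}, it is zero. So $C_0(Y)$ acts faithfully on $q(K \otimes H)$. By (A3), it acts there by compact operators, and $\widetilde{B}\zeta = q\widetilde{B}\zeta$ is a nonzero finite dimensional invariant subspace. A $C^*$-algebra of compact operators with a nonzero finite dimensional representation has a matrix algebra as a direct summand. The unit of that summand is central.
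\end{proof}

\begin{proof}[Proof of theorem \ref{thm: main}]
Suppose that $\G$ acts properly on a discrete quantum space $(M,\del)$. By \cite[Theorem 5.2]{Rol25}, $\G$ is algebraic, and $A = \mathcal{O}(\G)$ contains all $u_{m,n}$. Its proof also shows that, for fixed $n \in M_0$ and $a \in A$, we have $u_{m,n}a = 0$ for $m$ in all but finitely many blocks. Hence $M_0$ satisfies the two inclusions in definition \ref{def: homogeneous space}. The fixed point algebra has a unital normal representation in a block $M_i$, so it contains a minimal projection $q$. Then $(qMq,\alpha,qM_0q)$ is a proper homogeneous space, and $qM_0q$ has nonzero centre. This proves $1 \Rightarrow 2$.

Theorem \ref{thm: discrete} gives $2 \Rightarrow 1$. Following it by proposition \ref{prop: dual}, and then by theorem \ref{thm: discrete} for $\hG$, gives $2 \Rightarrow 3$. So $1 \Rightarrow 3$, and $3 \Rightarrow 1$ follows by biduality.
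\end{proof}

\begin{proof}[Proof of theorem \ref{thm: compact open}]
A compact open quantum subgroup gives a nonzero central element by definition. Conversely, suppose that $C_r(\G)$ has nonzero centre. We apply sections \ref{sc: isometries} and \ref{sc: discrete} to $X = (L^\infty(\G),\Delta,A)$ with $\del = \psi$, so that $U = V$. Take $\varepsilon$ and $n_0$ from lemma \ref{lem: fixed element}, and $L$ from proposition \ref{prop: L}.

By the pentagon equation $V_{12}V_{13}V_{23} = V_{23}V_{12}$, each operator $L_\xi: \eta \mapsto V^*(\xi \otimes \eta)$ is equivariant. The same equation shows that the entries of the column $VL \in B(\mathbb{C},H) \ovtimes L^\infty(\G)$ satisfy $\Delta(n) = n \otimes 1$. They are therefore scalars, and $L = L_\xi$ for a unit vector $\xi$.

Let $K$ be the nonzero closed subspace of all $\xi \in H$ for which $L_\xi$ has propagation at most $\varepsilon$. It is defined by conditions of the form
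\[
\Delta(z)(\xi \otimes z'\eta) = 0 \quad \text{for all } \eta \in H,
\]
with $z$ and $z'$ central in $L^\infty(\G)$. So $K$ is invariant under $L^\infty(\G)'$. It is also invariant under $A$, because $A \atimes A = \Delta(A)(1 \otimes A)$ and $\Delta(z)(1 \otimes z')$ commutes with $\Delta(A)$. Thus the projection $v$ onto $K$ is central. By lemma \ref{lem: fixed element},
\begin{equation} \label{eq: stabiliser}
\Delta(n_0)(v \otimes 1) = v \otimes n_0 .
\end{equation}
Let $h \neq 0$ be the largest central projection satisfying \eqref{eq: stabiliser}. By coassociativity, $(\Delta \otimes \id)(\Delta(n_0) - 1 \otimes n_0)$ is annihilated by $h \otimes h \otimes 1$. So the central support of the homomorphism $a \mapsto \Delta(a)(h \otimes h)$ also satisfies \eqref{eq: stabiliser}. It follows that $h \otimes h \leq \Delta(h)$.

Write $n_0 = n_0b = b^*n_0$ with $b \in A$. Then
\[
h \otimes n_0^2 = (h \otimes 1)\Delta(n_0) \cdot \Delta(b)(1 \otimes b^*) \cdot (1 \otimes n_0),
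\]
which shows that $h = ha$ for some $a \in A$. So $\varphi(h)$ and $\psi(h)$ are finite. By right invariance, $\psi \otimes \id$ vanishes on the projection $\Delta(h)(1 \otimes h) - h \otimes h$, and this projection is therefore zero. Finally,
\[
\varphi(h)h = (\id \otimes \varphi)(\Delta(h)(1 \otimes h)) = (\id \otimes \omega_{\Lambda_\varphi(h)})W \in C_r(\G). \qedhere
\]
\end{proof}

\begin{proof}[Proof of corollary \ref{cor: cases}]
In both cases we verify the second condition of theorem \ref{thm: main}.

In the first case, $\psi$ is also a trace and $S = R$. Since $L^\infty(\G)$ has a nonzero finite direct summand, there is a nonzero central projection $z$ with $\varphi(z) + \psi(z) < \infty$. Put
\[
x = (\id \otimes \varphi)(\Delta(z)(1 \otimes z)) = (\id \otimes \omega_{\Lambda_\varphi(z)})W \in C_r(\G).
\]
Strong right invariance gives $\psi(xa) = (\psi(z \,\cdot\,) \otimes \varphi(zR(\,\cdot\,)))\Delta(a)$. The right hand side is a nonzero tracial functional of $a$. So $x$ is nonzero and central, and we may take $X = \G$.

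In the second case, the spectrum of $C_0(X)$ is a Baire space, covered by the closed sets of representations of dimension at most $d$, for $d \in \mathbb{N}$. So $C_0(X)$ has a nonzero ideal whose irreducible representations have bounded dimension, and hence a nonzero homogeneous ideal \cite[Sections 3.4 and 3.6]{Dix77}. A nonzero homogeneous $C^*$-algebra has nonzero centre, and the central elements of an ideal are central in the whole algebra.
\end{proof}

\end{document}
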